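# Exact small-viscosity asymptotics for the white-forced generalised Burgers equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boritchev determined the order in the viscosity $\nu$ of time-averaged Sobolev norms for the white-forced generalised Burgers equation. We prove the two-sided bounds at every fixed positive time, for every $W^{m,p}$ norm, and for a much larger class of fluxes. We then show that each rescaled norm converges as $\nu\to0$ to an explicit functional of the inviscid solution. We also find the limits of structure functions and of the energy spectrum, which answers a question of Gao and Kuksin.

## 1. Introduction

### 1.1. Setting

On $\mathbb T=\mathbb R/\mathbb Z$ consider
$$du+f(u)_x\,dt=\nu u_{xx}\,dt+dw,\qquad 0<\nu\le1,\tag{1}$$
with smooth data $u_0$ of zero mean. The noise is that of [B]:
$$w=\sum_j\beta_j(t)e_j(x).$$
The $\beta_j$ are independent two-sided Brownian motions. The $e_j$ are orthogonal in $L^2$, have zero mean, and satisfy $\sum_j\|e_j\|_{H^m}^2<\infty$ for all $m$. We assume $e_1\neq0$ and put $I_0=\sum_j\|e_j\|_{L^2}^2$. No other nondegeneracy is required.

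The flux is smooth and satisfies
$$f''\ge\sigma>0,\qquad \log(1+|f^{(i)}(y)|)=o(|y|^3)\quad\text{as }|y|\to\infty,\text{ for every }i\ge0.\tag{2}$$

Write $|u|_{m,p}=\|\partial_x^mu\|_{L^p(\mathbb T)}$, $|u|_p=|u|_{0,p}$ and $\gamma=\max(0,m-1/p)$. If $u$ has zero mean and $u_x\le N$, then
$$|u|_\infty\le|(u_x)_+|_1=\tfrac12|u|_{1,1}\le N.\tag{3}$$

### 1.2. Previous results

The main theorem of Boritchev [B] states that
$$\Big(\frac1T\int_t^{t+T}\mathbf E|u(s)|_{m,p}^\alpha\,ds\Big)^{1/\alpha}\asymp\nu^{-\gamma},\qquad T\ge T_0,\quad t\ge T_0+2.$$
It has three restrictions.

- For $\gamma>0$, the lower bound requires time averaging or stationarity.
- For $m\ge2$ and $p=1$, the upper bound loses a factor $\nu^{-\varepsilon}$.
- The derivatives of $f$ must grow polynomially, with $|f'(y)|\le C(1+|y|)^h$ for some $h<2$. This excludes $y^2+y^4$.

The theory was developed further in [B2, BK, K], again through two-sided bounds with time averaging. To my knowledge, the exact laws proved for positive viscosity are the stationary energy balance $\nu\mathbf E|u|_{1,2}^2=I_0/2$ and the 4/5-law of Gao and Kuksin [GK]. The latter concerns stationary solutions with $f=u^2/2$, and says that
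$$\mathbf E\int(u(x+\ell)-u(x))^3dx\sim-6I_0\ell\qquad(\nu\ll\ell\ll1).$$
The final remark of [GK] asks whether an asymptotic of this kind, with a constant depending on the force, holds for any other integer moment $p\ge2$.

For the classical inviscid equation, see [EKMS] for the shock structure. See [EV] for statistics expressed through shock amplitudes, obtained by matched asymptotics and BV calculus. Rigorous deterministic descriptions of viscous layers, near smooth shocks or generic singularities, include [GX, ACG, BCS, WYZ]. Here the force is rough in time and nothing is assumed about the shock set.

### 1.3. New results

**Theorem A.** Assume (2). Let $m\ge0$ be an integer, $1\le p\le\infty$ and $\alpha,\theta>0$. There are $c,C>0$ such that, for all $\nu\in(0,1]$, all $u_0$ and every $t\ge\theta$,
$$c\,\nu^{-\gamma}\le\big(\mathbf E|u(t)|_{m,p}^\alpha\big)^{1/\alpha}\le\Big(\mathbf E\sup_{t\le s\le t+1}|u(s)|_{m,p}^\alpha\Big)^{1/\alpha}\le C\nu^{-\gamma}.$$

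This removes all three restrictions. It covers, for example, $y^2+y^4$, $\cosh y$ and $e^{y^2}$.

To state the exact asymptotics, let $u$ be a function on $\mathbb T$ whose distributional derivative is bounded above. Enumerate its jump points, or *shocks*, as $z_1,z_2,\dots$. Put $u_j^\pm=u(z_j\pm)$ and $d_j=u_j^--u_j^+>0$. Let $\lambda_j$ be the affine function equal to $f$ at $u_j^\pm$. The viscous profile $\Phi_j$ is defined by
$$\Phi_j'=f(\Phi_j)-\lambda_j(\Phi_j),\qquad \Phi_j(0)=\tfrac12(u_j^-+u_j^+).\tag{4}$$
It decreases from $u_j^-$ to $u_j^+$. Set $\mathcal S_{0,p}(u)=|u|_p$ and $\mathcal S_{1,1}(u)=\mathrm{TV}(u)$. In all other cases set
$$\mathcal S_{m,p}(u)=\Big(\sum_j\|\Phi_j^{(m)}\|_{L^p(\mathbb R)}^p\Big)^{1/p},$$
with a supremum when $p=\infty$.

Let $u^\nu$ solve (1), let $u^0$ be its inviscid limit, and let $d_j,\Phi_j$ refer to $u^0(t)$. Consider the following three assertions as $\nu\to0$.

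**(L1)** For all $m\ge0$ and $1\le p\le\infty$,
$$\nu^\gamma|u^\nu(t)|_{m,p}\to\mathcal S_{m,p}(u^0(t)).$$

**(L2)** If $1<p<\infty$, $\ell\to0$ and $\ell/\nu\to r\in(0,\infty]$, then
$$\frac1\ell\int_{\mathbb T}|u^\nu(t,x+\ell)-u^\nu(t,x)|^pdx\to\begin{cases}\displaystyle\sum_j\frac1r\int_{\mathbb R}|\Phi_j(y+r)-\Phi_j(y)|^pdy,&r<\infty,\\[2mm] \displaystyle\sum_jd_j^p,&r=\infty.\end{cases}$$

**(L3)** If positive integers $k_0,M$ satisfy $\nu k_0\to\kappa\in[0,\infty)$, $M\to\infty$ and $\nu M\to0$, then
$$\frac1M\sum_{k_0\le k<k_0+M}|2\pi k\,\hat u_k^\nu(t)|^2\to\sum_j\Big|\int_{\mathbb R}e^{-2\pi i\kappa y}\Phi_j'(y)\,dy\Big|^2.$$

**Theorem B.** Assume (2).

1. Fix $u_0$. Almost surely, $u^\nu\to u^0$ in $C([0,T];L^1)$ for every $T$, and (L1)–(L3) hold for all but countably many $t>0$. For each $t>0$ outside a deterministic countable set, they hold almost surely and in every $L^\alpha(\Omega)$, $\alpha<\infty$.
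2. The stationary solutions $u^\nu$, realised as functions of the past noise, converge in probability to a stationary field $u^0$. At every $t$, (L1)–(L3) hold in every $L^\alpha(\Omega)$, $\alpha<\infty$, and $u^0(t)$ almost surely has a shock.

**Corollary C.** For stationary solutions and every integer $p\ge2$,
$$\mathbf E\int_{\mathbb T}(u^\nu(x+\ell)-u^\nu(x))^pdx=(-1)^pC_p\,\ell\,(1+o(1))\qquad(\ell\to0,\ \ell/\nu\to\infty),$$
where $C_p=\mathbf E\sum_jd_j^p\in(0,\infty)$. If $f=u^2/2$, $1\le p<\infty$ and $mp>1$, then
$$\nu^{mp-1}\mathbf E|u^\nu|_{m,p}^p\to2^{-p}4^{1-mp}\|\tanh^{(m)}\|_{L^p}^p\ \mathbf E\sum_jd_j^{(m+1)p-1}.$$
In particular, for this flux, $\nu^2\,\mathbf E|u^\nu_{xxx}|_1\to I_0/\sqrt3$.

The first formula answers the question of [GK] affirmatively, for every $p$, in the range $\nu\ll\ell\ll1$. The last is an exact law that depends on the force only through $I_0$. We claim no rate of convergence in Theorem B, and no uniformity in $u_0$ there.

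**Sources of the methods.** The key step, Lemma 5, uses a probabilistic form of Evans's adjoint method [Ev]. Related ideas appear in [ED, KS]. The curve $(u,f(u)-\nu u_x)$ and $L^1$ parabolic smoothing are tools of Bianchini and Bressan, see [BB]. Our treatment of backward characteristics adapts the classical Lax–Oleinik and Dafermos theory [D].

We quote from [B] only the following standard facts. Under its growth condition, (1) has a unique global solution for every noise path. This solution is Markov and is continuous in time with values in every $C^k$. The $L^1$ distance between two solutions with the same noise is nonincreasing.

## 2. Upper bounds

Let $f_R$ be a smooth flux equal to $f$ on $[-R,R]$, with $f_R''\ge\sigma$ everywhere and $f_R''=\sigma$ outside a compact set. The quoted facts apply to $f_R$. Hence uniqueness and $L^1$ contraction hold for $f$, and a solution can be continued while it stays bounded.

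Put $v=u-w$ and $\mathcal L=\partial_t+f'(u)\partial_x-\nu\partial_x^2$. Then
$$\mathcal Lv=-f'(u)w_x+\nu w_{xx},\qquad \mathcal Lv_x=-f''(u)u_x^2-f'(u)w_{xx}+\nu w_{xxx}.\tag{5}$$
Only increments of $w$ matter, so we may normalise $w$ to vanish at any chosen time.

**Lemma 1.** Solutions are almost surely global, and
$$\mathbf P\Big(\sup_{[0,T]}|u|_\infty\ge R\Big)\le C(u_0,T)R^{-3},\qquad \mathbf P\Big(\sup_{[\theta,T]}|u|_\infty\ge R\Big)\le C_{\theta,T}e^{-c_{\theta,T}R^3}.$$
The constants do not depend on $\nu$, and depend on $f$ only through $\sigma$. Those in the second bound do not depend on $u_0$.

*Proof.* Suppose first that the solution is global. Let $q=(u_x)_+$, $b=\sup_x\sum_je_j'(x)^2$ and $Y=\int q^n$, where $n\ge3$ is an integer. By (3), $|u|_\infty^n\le Y$.

Apply Itô's formula to $Y$. The viscous term is nonpositive, and $-\int f'(u)(q^n)_x=\int f''(u)q^{n+1}$. Thus the drift of $Y$ is at most
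$$(n-1)\int\Big(-\sigma q^{n+1}+\frac{nb}2q^{n-2}\Big)dx.$$
For $n=3$ this is at most a constant $C$. So $Y+C(T-t)$ is a nonnegative local supermartingale, and the maximal inequality gives the first bound.

The drift of $t^{n+1}Y$ is at most
$$\int\Big((n+1)t^nq^n+(n-1)t^{n+1}\Big(-\sigma q^{n+1}+\frac{nb}2q^{n-2}\Big)\Big)dx.$$
The integrand is nonpositive where $q\ge\max\{4/(\sigma t),(nb/\sigma)^{1/3}\}$. Elsewhere $tq\le C_Tn^{1/3}$, so the integrand is at most $(C_T'n^{1/3})^n$. Since $t^{n+1}Y$ starts from zero, the maximal inequality now gives
$$\mathbf P\Big(\sup_{[\theta,T]}|u|_\infty\ge R\Big)\le(C_{\theta,T}n^{1/3}/R)^n.$$
For large $R$, take $n=\lfloor(R/(eC_{\theta,T}))^3\rfloor$.

Finally, the first bound applied to $f_R$, with $R\to\infty$, shows that the solution for $f$ is almost surely global. ∎

**Lemma 2.** Suppose $\|w-w(a)\|_{C^3}\le A$ and $|f'(u)|\le F$ on the time interval $[a,a+s]$. Then
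$$\max u_x(a+s)\le\min\Big\{\frac1{\sigma s},\ \max u_x(a)\Big\}+2A+\sqrt{A(1+F)/\sigma}.$$

*Proof.* Take $w(a)=0$. By (5), $\mathcal Lv_x\le-\sigma(v_x-A)_+^2+A(1+F)$. Adding $A+\sqrt{A(1+F)/\sigma}$ to either $1/(\sigma(t-a))$ or $\max u_x(a)$ gives a supersolution. Apply the maximum principle. ∎

We use the rescaled functions
$$(U,V,W)(s,y)=(u,v,w)(t+\nu s,\nu y),\qquad w(t)=0.$$
They satisfy
$$V_s-V_{yy}=-f(U)_y+W_{yy}.\tag{6}$$
Norms $\|\cdot\|_p$ of these functions are taken over one period in $y$. Thus $\|\partial^mU(0)\|_p=\nu^{m-1/p}|u(t)|_{m,p}$. Let $G_s$ be the heat kernel on $\mathbb R$.

**Lemma 3.** Let $m\ge1$ and $0<\tau\le1$. Suppose that, on $[t-\tau,t]$, the number $B\ge1/\tau$ bounds from above $u_x$, $\|w-w(t)\|_{C^{m+1}}$ and $|f^{(i)}(u)|$ for $1\le i\le m$. Then
$$\nu^{m-1/p}|u(t)|_{m,p}\le C_mB^{C_m},\qquad1\le p\le\infty.$$

*Proof.* By Hölder's inequality it suffices to treat $p=1,\infty$. We have $\|U\|_\infty\le B$, $\|U_y\|_1\le2B$ and $\|\partial^iW\|_p\le B$ for $1\le i\le m+1$. We show by induction on $i\le m$ that $\|\partial^iU(s)\|_p\le CB^C$ for $-2^{-i}\tau\le s\le0$. The case $(i,p)=(1,1)$ is already known.

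In the other cases use
$$\partial^iV(s)=\partial G_{s-s_0}*\partial^{i-1}V(s_0)-\int_{s_0}^s\partial G_{s-r}*\partial^i(f(U)-W_y)(r)\,dr.$$
The chain rule and the induction hypothesis give
$$\|\partial^i(f(U)-W_y)\|_p\le B\|\partial^iV\|_p+CB^C.$$
Here, in each product of lower derivatives, one factor is placed in $L^p$ and the others in $L^\infty$.

Let $h=\min\{2^{-i}\tau,(2\pi B)^{-2}\}$ and $-2^{1-i}\tau\le s_0\le-h$. Put
$$Z=\sup_{s_0\le s\le s_0+h}(s-s_0)^{1/2}\|\partial^iV(s)\|_p.$$
Since $\|\partial G_s\|_1\le s^{-1/2}$, we get $Z\le CB^C+\pi Bh^{1/2}Z$. Hence $Z\le2CB^C$. Evaluating at $s=s_0+h$ completes the induction. ∎

**Upper bound in Theorem A.** Restarting the equation at $t-\theta$, we may take $t=\theta$. By Lemma 1 and (2), the supremum of $|f^{(i)}(u)|$ on $[\theta/4,\theta+1]\times\mathbb T$ has uniformly bounded moments of all orders. Lemma 2 gives the same for the supremum of $u_x$ on $[\theta/2,\theta+1]\times\mathbb T$. Now apply (3) and Lemma 3. We record that
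$$\mathbf E\sup_{t\le s\le t+1}\big(\max u_x(s)\big)^\alpha\le C_{\alpha,\theta},\qquad t\ge\theta.\tag{7}$$

## 3. The inviscid limit

In this section the noise path is fixed. Functions on $\mathbb T$ are regarded as periodic functions on $\mathbb R$.

### 3.1. Admissible sequences

Let $u_n$ be solutions on $[a,b]$ with $\nu_n\to0$ and $\partial_xu_n\le N$. Define $\phi_n$ by
$$\partial_x\phi_n=u_n-w,\qquad\partial_t\phi_n=\nu_n\partial_xu_n-f(u_n),\qquad\int_{\mathbb T}\phi_n(a)=0.$$
By (3), $|\partial_x\phi_n|_\infty$ and $|\partial_t\phi_n|_1$ are bounded. So a subsequence converges uniformly to some $\phi$. Integration by parts gives
$$|u_n-u_{n'}|_2^2\le4N|\phi_n-\phi_{n'}|_\infty.$$
Thus along this subsequence $u_n\to u$ in $C([a,b];L^1)$.

Call such a convergent sequence *admissible*. Its potential $\phi$ is Lipschitz, with $\phi_x=u-w$ and $\phi_t=-f(u)$. Since $u(t,x)-Nx$ is nonincreasing, the limits $u^\pm(t,x)=u(t,x\pm)$ exist and $u^+\le u^-$. For the same reason, $u_n(t,x)\to u(t,x)$ at continuity points of $u(t,\cdot)$. The intermediate value theorem then gives:
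$$\text{if }u^+(t,x)<k<u^-(t,x),\text{ there are }x_n\to x\text{ with }u_n(t,x_n)=k\text{ for large }n.\tag{8}$$

Averaging the one-sided bound over intervals of length $h\le1$ gives
$$\big||u_n(t)|_\infty-|u(t)|_\infty\big|\le h^{-1}|u_n(t)-u(t)|_1+Nh.$$
Consequently,
$$|u_n(t)|_p\to|u(t)|_p\quad\text{uniformly in }t,\qquad1\le p\le\infty.\tag{9}$$

### 3.2. Calibrated curves

Let $f^*$ be the Legendre transform of $f$, and put $\Lambda(r,x,c)=f^*(c)-w(r,x)c$. For a Lipschitz curve $\xi:[s,t]\to\mathbb R$ define
$$D(\xi)=\int_s^t\Lambda(r,\xi,\dot\xi)\,dr-\phi(t,\xi(t))+\phi(s,\xi(s)).$$
This does not depend on the normalisation of $w$.

We have $D\ge0$. Indeed, for almost every translate $\xi+h$ the chain rule applies, and Fenchel's inequality gives $\phi_t+\phi_x\dot\xi\le\Lambda$. Then let $h\to0$.

Call $\xi$ *calibrated* if $D(\xi)=0$. Restrictions and concatenations of calibrated curves are calibrated. Define the *momentum* $k=(f^*)'(\dot\xi)$, and put $P=k-w(r,\xi)$. A calibrated curve minimises the action with fixed endpoints, so it satisfies the Euler–Lagrange system
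$$\dot\xi=f'(P+w(r,\xi)),\qquad\dot P=-w_x(r,\xi)\,f'(P+w(r,\xi)).\tag{10}$$
This system is continuous in $r$ and smooth in $(\xi,P)$.

The first variation of the action in a direction $\eta$ is $P(t)\eta(t)-P(s)\eta(s)$. Moving one endpoint at a time and using $D\ge0$, we find
$$u^+\le k(t)\le u^-\ \text{ at }(t,\xi(t)),\qquad u^-\le k(s)\le u^+\ \text{ at }(s,\xi(s)).$$
Applying the second relation to restrictions gives
$$u^+(r,\xi(r))=u^-(r,\xi(r))=k(r),\qquad s\le r<t.\tag{11}$$
In particular $|k|\le N$. Uniqueness for (10) also gives the following *non-crossing property*: if two calibrated curves meet before the terminal time of at least one of them, they coincide on their common domain.

For $t>a$, let $K(t,x)$ be the set of terminal momenta of calibrated curves on $[a,t]$ ending at $x$. By (10) and the bound on $k$, it is a compact subset of $[u^+(t,x),u^-(t,x)]$. Call $t$ *regular* if $K(t,x)$ has at most two elements for every $x$.

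**Lemma 4.** All but countably many times are regular. If a random field is almost surely the limit of an admissible sequence, then $\mathbf P(t\text{ is regular})=1$ for all but countably many $t$.

*Proof.* Suppose three distinct calibrated curves end at $(t,x)$. They are disjoint before time $t$. Choose rationals $s\in(a,t)$ and $y_1,y_2$ such that
$$\xi_1(s)<y_1<\xi_2(s)<y_2<\xi_3(s).$$
Call $(s,y_1,y_2)$ a label of $(t,x)$.

Suppose a different point $(t',x')$, with $t'\ge t$, has the same label. Its middle curve lies strictly between $\xi_1$ and $\xi_3$ at time $s$. It therefore meets one of them at some time $r\le t$. Since the two points differ, $r<t'$. This contradicts non-crossing. So each label belongs to at most one point, which proves the first claim.

Now fix a label. The events that it belongs to a point at time $t$ are disjoint for different $t$. They are projections of Borel sets, hence measurable for the completed probability. Only countably many of them can have positive probability. ∎

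### 3.3. The key lemma

**Lemma 5.** Let $t\in(a,b]$ and $x_n\to x$. Then $K(t,x)\ne\emptyset$, and every limit point of
$$\big(u_n,\ f(u_n)-\nu_n\partial_xu_n\big)(t,x_n)$$
lies in the convex hull of $\{(k,f(k)):k\in K(t,x)\}$.

*Proof.* Normalise $w(t)=0$. Constants may depend on $N$, $w$ and $b-a$, but not on $n$. On an auxiliary probability space, with Brownian motion $\beta$ and expectation $\tilde E$, solve
$$dX_\tau=-f'(u_n(t-\tau,X_\tau))\,d\tau+\sqrt{2\nu_n}\,d\beta_\tau,\qquad X_0=x_n.$$
For periodic $g$ that is $C^1$ in time and $C^2$ in space, Itô's formula gives
$$g(t,x_n)=\tilde Eg(s,X_{t-s})+\tilde E\int_s^t\mathcal Lg(r,X_{t-r})\,dr.\tag{12}$$

*Step 1: concentration on calibrated curves.* Put $\xi_n(r)=X_{t-r}-\sqrt{2\nu_n}\beta_{t-r}$. These curves are uniformly Lipschitz, and
$$(f^*)'(\dot\xi_n(r))=u_n(r,X_{t-r}).$$
A direct computation gives $\mathcal L\phi_n=\Lambda(r,x,f'(u_n))+\nu_nw_x$. Thus (12) yields
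$$0\le\tilde ED(\xi_n)\le2\|\phi_n-\phi\|_\infty+C\sqrt{\nu_n}\to0.$$

Consider any uniformly Lipschitz curves $\zeta_i$ on $[a,t]$ with $\zeta_i(t)\to x$ and $D(\zeta_i)\to0$. A subsequence converges, uniformly and weakly in $H^1$, to some $\zeta$. All terms of $D$ except $\int f^*(\dot\zeta_i)$ pass to the limit. Since $f^*$ is uniformly convex on bounded sets,
$$D(\zeta_i)\ge D(\zeta)+c\|\dot\zeta_i-\dot\zeta\|_{L^2}^2+o(1).$$
So $\zeta$ is calibrated and the convergence is strong in $H^1$. It follows that the set $\mathcal C$ of calibrated curves on $[a,t]$ ending at $x$ is nonempty, and
$$\operatorname{dist}_{H^1}(\xi_n,\mathcal C)\to0\quad\text{in probability}.\tag{13}$$

*Step 2: an almost conserved quantity.* Drop $n$ from $u,v,\nu$. By (5), $\mathcal L(v^2)=O(1)-2\nu v_x^2$. Hence (12) gives
$$\tilde E\int_a^t\nu v_x^2(r,X_{t-r})\,dr\le C.\tag{14}$$
Fix real $c_1,c_2$. Put $\psi(k)=c_1k+c_2f(k)$ and $g=\psi(v)-c_2\nu v_x$. By (5),
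$$\mathcal Lg=O(1)+c_2\nu\big(f''(u)u_x^2-f''(v)v_x^2\big).$$
Since $u=v+w$, this implies $|\mathcal Lg|\le C+C\|w(r)\|_{C^1}\nu v_x^2$.

Let $\epsilon(\delta)=\delta+\sup_{t-\delta\le r\le t}\|w(r)\|_{C^1}$, which tends to $0$ with $\delta$. Average (12) over $s\in[t-\delta,t]$. Use (14) both for $\mathcal Lg$ and, through Cauchy–Schwarz, for the term $\nu v_x$ in $g$. This gives
$$g(t,x_n)\le\tilde E\,\frac1\delta\int_{t-\delta}^t\psi\big((f^*)'(\dot\xi_n)\big)\,dr+C\epsilon(\delta)+C\sqrt{\nu/\delta}.$$
By (10), on $[t-\delta,t]$ the momentum of every curve in $\mathcal C$ is within $C\epsilon(\delta)$ of $K(t,x)$. Use (13), let $n\to\infty$, and then let $\delta\to0$. We obtain
$$\limsup_n g(t,x_n)\le\max_{K(t,x)}\psi.$$
At time $t$ we have $g=c_1u+c_2(f(u)-\nu u_x)$. Since $c_1,c_2$ are arbitrary, the lemma follows. ∎

Two consequences will be used. First, calibrated curves can always be extended backwards, so $K(t,x)$ does not depend on $a$. Second, (8) and Lemma 5 show that $u^\pm(t,x)\in K(t,x)$. Hence
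$$K(t,x)=\{u^+(t,x),u^-(t,x)\}\quad\text{at regular times}.\tag{15}$$

## 4. Lower bounds at a fixed time

**Lemma 6.** Given $M,\tau>0$, there is an open set $\mathcal O\subset C([0,\tau];C^2(\mathbb T))$ of positive Wiener measure with the following property. Let $(u_n)$ be admissible on $[a,t]$, with $t\ge a+\tau$. Suppose $|u(a)|_\infty\le M$ and $w(a+\cdot)-w(a)\in\mathcal O$. Then $u(t)$ has a shock, and
$$\liminf_n\nu_n|u_n(t)|_{1,\infty}>0.$$

*Proof.* Take $a=0$ and $w(0)=0$. Choose $y_1<y_2$ with $e_1(y_1)>e_1(y_2)$. Consider the path
$$h(r,x)=A\min(r/\varepsilon,1)\,e_1(x).$$
For $w=h$, system (10) reads $\dot\xi=f'(k)$, $\dot k=h_r(r,\xi)$. Let $\xi_i$ start at $y_i$ with momentum $k_i\in[-M,M]$. As $\varepsilon\to0$, uniformly in $k_i$,
$$\xi_i(\tau)\to y_i+\tau f'(k_i+Ae_1(y_i)).$$
Since $f''\ge\sigma$, taking $A$ large and then $\varepsilon$ small ensures that $\xi_1(\tau)>\xi_2(\tau)+1$.

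By continuous dependence, $\xi_1(\tau)>\xi_2(\tau)$ for all $k_1,k_2\in[-M,M]$ and all $w$ in a neighbourhood $\mathcal O$ of $h$. This neighbourhood has positive measure because $h$ is a Cameron–Martin path.

Suppose $K(t,x)=[u^+(t,x),u^-(t,x)]$ for every $x$. Then $\{(x,k):k\in K(t,x)\}$ is the graph of $u(t)$ with its jumps filled in, and is connected. Send $(x,k)$ to the starting point of the corresponding calibrated curve. This map is continuous and differs from $x$ by a bounded amount, so its image is $\mathbb R$.

Thus there are calibrated curves on $[0,t]$ starting at $y_1$ and at $y_2$. By (11), their initial momenta lie in $[-M,M]$. They therefore cross before time $\tau$, which is impossible.

Hence there are $x$ and $k\in(u^+(t,x),u^-(t,x))\setminus K(t,x)$. Choose $x_n$ as in (8). By strict convexity, $(k,f(k))$ lies outside the convex hull in Lemma 5. So no subsequence of $\nu_n\partial_xu_n(t,x_n)$ tends to zero. ∎

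**Lower bound in Theorem A.** Again take $t=\theta$. We first show that, for some $c>0$ and all $\nu,u_0$,
$$\mathbf P\big(\nu|u(\theta)|_{1,\infty}\ge c\big)\ge c.\tag{16}$$
Otherwise there are viscosities $\nu_n$ and initial data for which $\nu_n|u_n(\theta)|_{1,\infty}\to0$ in probability. Passing to a subsequence, we may assume that this holds almost surely and that $\nu_n$ converges.

Suppose $\nu_n\to0$. Choose $M$ with $\mathbf P(|u_n(\theta/2)|_\infty\le M)\ge1/2$, and take $\mathcal O$ for $\tau=\theta/2$. Let $E_n$ be the event that
$$|u_n(\theta/2)|_\infty\le M,\qquad w(\theta/2+\cdot)-w(\theta/2)\in\mathcal O,\qquad\partial_xu_n\le N\ \text{ on }[\theta/2,\theta].$$
For large $N$, independence and (7) give $\mathbf P(E_n)\ge\mathbf P(\mathcal O)/4$. So with positive probability infinitely many $E_n$ occur. For such a noise path, extract an admissible subsequence. Lemma 6 gives a contradiction.

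Suppose instead that $\lim\nu_n>0$. By the upper bounds, $|u_n(\theta)|_\infty\to0$ in $L^2(\Omega)$. Testing (1) against $e_1$ gives
$$\langle u_n(\theta),e_1\rangle=\langle u_n(\theta-\delta),e_1\rangle+\langle w(\theta)-w(\theta-\delta),e_1\rangle+O_{L^2(\Omega)}(\delta).$$
The first two terms on the right are independent. So the left side has $L^2(\Omega)$ norm at least $c\sqrt\delta-C\delta$. For small $\delta$ this is a contradiction, and (16) is proved.

By (16) and the upper bounds, with probability at least $c/2$ we have
$$\|U_y(0)\|_\infty\ge c,\qquad\max u_x(\theta)\le C,\qquad\|\partial^iU(0)\|_\infty\le C\quad(i\le m+2).$$
On this event the Landau–Kolmogorov inequalities give $\|\partial^mU(0)\|_\infty\ge c'$.

If $m\ge1$, the bound on $\partial^{m+1}U$ makes $|\partial^mU(0)|\ge c'/2$ on a $y$-interval of fixed length. If $m=0$, the bound on $\max u_x$ makes $|u(\theta)|\ge c'/2$ on an $x$-interval of fixed length. In both cases $\nu^\gamma|u(\theta)|_{m,p}\ge c''$. Theorem A follows. ∎

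## 5. Exact asymptotics at regular times

**Proposition 7.** Let $(u_n)$ be admissible and let $t$ be regular. Then (L1) for $(m,p)\ne(1,1)$, (L2) and (L3) hold along the sequence.

*Proof.* The case $m=0$ is (9), so assume $m\ge1$.

*Step 1: blow-up limits.* Let $x_n\to x$, and consider $u_n(t+\nu_ns,x_n+\nu_ny)$ for $s\le0$. By Lemma 3 and (6), a subsequence converges locally uniformly, with all its $y$-derivatives. The limit $\bar U$ is bounded and smooth, and
$$\bar U_s+f(\bar U)_y=\bar U_{yy},\qquad\bar U_y\le0.$$

Apply Lemma 5 and (15) at the points $x_n+\nu_ny$. If $x$ is not a shock, then $\bar U(0,\cdot)$ is constant. If $x=z_j$, then $\bar U(0,\cdot)$ takes values in $[u_j^+,u_j^-]$ and solves the differential equation in (4). So it is either constant or a translate of $\Phi_j$.

If $\bar U(0,\cdot)$ is constant, the strong maximum principle for $\bar U_y\le0$ shows that $\bar U$ is constant on $\{s\le0\}$.

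*Step 2: one layer at each shock.* By (8), choose $x_{j,n}\to z_j$ with $u_n(t,x_{j,n})=\Phi_j(0)$ for large $n$. Step 1 gives
$$u_n(t,x_{j,n}+\nu_ny)\to\Phi_j(y)\quad\text{in }C^\infty_{\rm loc}.\tag{17}$$
For $R\ge1$, call $[x_{j,n}-R\nu_n,\ x_{j,n}+R\nu_n]$, $j\le R$, the *windows*. For fixed $R$ they are disjoint when $n$ is large. Let $O_{n,R}\subset\mathbb T$ be the complement of their union.

We claim that every blow-up limit based at points $x_n\in O_{n,R}$, with both $n,R\to\infty$, is constant. Otherwise, along a subsequence, $x_n\to z_j$ for some $j$, and the limit is a translate of $\Phi_j$. Also $|x_n-x_{j,n}|/\nu_n\to\infty$. Between this copy of $\Phi_j$ and the copy in (17), $u_n(t)$ must increase by at least $d_j/3$ over a distance tending to zero. This contradicts $\partial_xu_n\le N$.

Return to the rescaling in (6), and write $O'=\nu_n^{-1}O_{n,R}$. By compactness, the claim implies that for all $i\ge0$, $\tau\ge0$ and $z\in\mathbb R$,
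$$\sup_{y\in O'}\big|\partial_z^i\big(U(-\tau,y-z)-U(0,y)\big)\big|\to0\qquad(n,R\to\infty).\tag{18}$$

*Step 3: the complement of the windows is negligible.* We show that, for $(m,p)\neq(1,1)$,
$$\|\partial^mU(0)\|_{L^p(O')}\to0\qquad(n,R\to\infty).\tag{19}$$
For $p>1$, interpolate between (18) and the $L^1$ bound of Lemma 3.

Let $p=1$ and $m\ge3$. For any constant $c$,
$$V_s+cV_y-V_{yy}=H_c:=-(f'(U)-c)U_y-cW_y+W_{yy}.$$
Fix $T\ge1$. For large $n$, Duhamel's formula gives
$$\begin{aligned}\partial^mU(0,y)={}&\int\partial^{m-1}G_T(z-cT)\,V_y(-T,y-z)\,dz\\&+\int_0^T\!\!\int G_\tau(z-c\tau)\,\partial^mH_c(-\tau,y-z)\,dz\,d\tau.\end{aligned}$$
In this identity choose $c=f'(U(0,y))$, so that $|c|\le C_0:=\max_{[-N,N]}|f'|$. To handle the dependence of $c$ on $y$, use
$$\int\sup_{|h|\le L}|g(z-h)|\,dz\le\|g\|_1+2L\|g'\|_1.$$

The first term then has $L^1$ norm at most
$$C\big(\|\partial^{m-1}G_T\|_1+T\|\partial^mG_T\|_1\big)\le CT^{1-m/2},$$
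with $C$ independent of $T$.

For the second term put $G_\tau^*(z)=\sup_{|c|\le C_0}G_\tau(z-c\tau)$. This function is integrable on $(0,T)\times\mathbb R$. Also put
$$e_{n,R}(\tau,z)=\sup_{y\in O'}\sum_{i=0}^m\big|\partial_z^i\big(f'(U(-\tau,y-z))-f'(U(0,y))\big)\big|.$$
This is uniformly bounded, and it tends to zero pointwise by (18). Use Leibniz's rule and the $L^1$ bounds for $\partial U,\dots,\partial^{m+1}U$. They show that the second term has $L^1(O')$ norm at most
$$C\int_0^T\!\!\int G_\tau^*(z)\big(e_{n,R}(\tau,z)+\nu_n^m\big)\,dz\,d\tau.$$
This tends to zero by dominated convergence. Letting $T\to\infty$ proves (19) for $m\ge3$.

For $p=1$ and $m=2$, apply Taylor's inequality
$$|g'(y)|\le\frac{|g(y)|+|g(y+T)|}T+\int_0^T|g''(y+z)|\,dz$$
to $g=U_y(0,\cdot)$. It gives
$$\|U_{yy}(0)\|_{L^1(O')}\le\frac{4N}T+T\|U_{yyy}(0)\|_{L^1(\nu_n^{-1}O_{n,R-T})}.$$
Let $n,R\to\infty$ and then $T\to\infty$. This completes the proof of (19).

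*Step 4: Sobolev norms.* Fix $R$. By (17), the rescaled norm on the union of the windows converges to
$$\Big(\sum_{j\le R}\|\Phi_j^{(m)}\|^p_{L^p(-R,R)}\Big)^{1/p}.$$
As $R\to\infty$ this increases to $\mathcal S_{m,p}(u(t))$, which is finite by Lemma 3. Together with (19), this proves (L1).

*Step 5: increments and spectrum.* Put
$$\epsilon_R=\sum_{j>R}d_j+\sum_{j\le R}\int_{|y|>R}|\Phi_j'|.$$
Since $\sum_jd_j\le N$, we have $\epsilon_R\to0$. We claim that, for any $h_n\to0$,
$$\limsup_n\ \sup_{|I|\le h_n}\int_{I\cap O_{n,R}}|\partial_xu_n(t)|\le\epsilon_R,\tag{20}$$
where the supremum is over intervals.

Take intervals that nearly attain the supremum. Along a subsequence they shrink to a point $x$. If $x\pm\delta$ are continuity points of $u(t)$, then
$$\limsup_n\int_{x-\delta}^{x+\delta}|\partial_xu_n(t)|\le u(t,x-\delta)-u(t,x+\delta)+4N\delta.$$
If $x=z_j$ with $j\le R$, subtract the integral over the $j$-th window, using (17). Letting $\delta\to0$ proves (20).

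For (L2), write the increment as $\int_x^{x+\ell}\partial_xu_n$. Split this integral between the windows and $O_{n,R}$. The latter part $g$ satisfies $|g|_1\le2N\ell$ and $|g|_\infty\le\epsilon_R+o(1)$. Hence
$$\limsup_n\ell^{-1}|g|_p^p\le2N\epsilon_R^{p-1}.$$
The window parts have disjoint supports for large $n$. By (17), the contribution of the $j$-th window to the left side of (L2) tends to
$$\frac1r\int_{\mathbb R}\Big|\int_{[y,y+r]\cap[-R,R]}\Phi_j'\Big|^pdy\quad\text{if }r<\infty,\qquad\Big|\int_{-R}^R\Phi_j'\Big|^p\quad\text{if }r=\infty.$$
Minkowski's inequality and monotone convergence as $R\to\infty$ give (L2).

The left side of (L3) equals
$$\iint\Delta(x-x')\,\partial_xu_n(t,x)\,\partial_xu_n(t,x')\,dx\,dx',\qquad\Delta(x)=\frac1M\sum_{k_0\le k<k_0+M}e^{-2\pi ikx}.$$
We have $|\Delta(x)|\le\min\{1,(M\operatorname{dist}(x,\mathbb Z))^{-1}\}$. So pairs at distance greater than $M^{-1/2}$ contribute $o(1)$. By (20), closer pairs with a point in $O_{n,R}$ contribute at most $4N\epsilon_R+o(1)$.

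For large $n$, the remaining pairs are exactly those in a common window. There we use (17) and the locally uniform convergence $\Delta(\nu_nz)\to e^{-2\pi i\kappa z}$. Their contribution tends to
$$\sum_{j\le R}\Big|\int_{-R}^Re^{-2\pi i\kappa y}\Phi_j'(y)\,dy\Big|^2.$$
The $j$-th term is at most $d_j^2$, so we may let $R\to\infty$. ∎

## 6. Total variation

The case $(m,p)=(1,1)$ needs a separate argument, because the region between the shocks also contributes.

**Proposition 8.** Let $(u_n)$ be admissible on $[a,t]$, with $\partial_xu_n(t)\le N'$. Then
$$\limsup_n\big||u_n(t)|_{1,1}-\mathrm{TV}(u(t))\big|\le4\sqrt{\frac{N'}{\sigma(t-a)}}.$$
If every $u_n(a)$ equals the same smooth function $u_0$, the left side is zero.

*Proof.* By lower semicontinuity of total variation, only upper bounds are needed. Normalise $w(a)=0$.

Let $(\xi_x,P_x)$ be the calibrated solution of (10) ending at $x$ with momentum $u^+(t,x)$. Fix a point $x$ where $u^+(t,\cdot)$ has a derivative $u'(x)$. Almost every $x$ is such a point. There $\xi_x$ is the only calibrated curve ending at $x$.

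The derivative $(\eta,\mu)=\partial_x(\xi_x,P_x)$ exists and solves the linearisation of (10):
$$\dot\eta=f''(k)(\mu+w_x\eta),\qquad\dot\mu=-w_{xx}f'(k)\eta-w_x\dot\eta.$$
Its terminal values are $\eta(t)=1$ and $\mu(t)=u'(x)-w_x(t,x)$.

For $\zeta\in C^1[a,t]$ define, with coefficients evaluated along $\xi_x$,
$$\mathcal Q(\zeta)=\int_a^t\Big(\frac{\dot\zeta^2}{f''(k)}-2w_x\zeta\dot\zeta-w_{xx}f'(k)\zeta^2\Big)dr.$$
The linearised equations give, for every $\chi\in C^1[a,t]$,
$$\mathcal Q(\chi\eta)=\big[\chi^2\mu\eta\big]_a^t+\int_a^t\frac{\dot\chi^2\eta^2}{f''(k)}\,dr.\tag{21}$$

Next, (5) and completion of the square in $\partial_xu_n$ give
$$\mathcal L(\zeta^2\partial_xv_n)\le\frac{\dot\zeta^2}{f''(u_n)}-2w_x\zeta\dot\zeta-w_{xx}f'(u_n)\zeta^2+C\nu_n.$$
Use (12) and (13) with $x_n=x$. If $\zeta(t)=1$, they yield
$$\partial_xv_n(t,x)\le\zeta(a)^2\,\tilde E\,\partial_xu_n(a,X_{t-a})+\mathcal Q(\zeta)+o(1).\tag{22}$$

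*Common initial data.* By (11), $P_x(a)=u_0(\xi_x(a))$. Hence $\mu(a)=u_0'(\xi_x(a))\eta(a)$. Take $\zeta=\eta$. The terms at time $a$ in (21) and (22) cancel in the limit, leaving
$$\limsup_n\partial_xu_n(t,x)\le u'(x).$$
By (3) and the reverse Fatou lemma,
$$\limsup_n|u_n(t)|_{1,1}\le2\int(u')_+\le\mathrm{TV}(u(t)).$$

*General data.* By non-crossing, $x\mapsto\xi_x(r)$ is increasing, and $\xi_{x+1}=\xi_x+1$. Thus $\eta\ge0$, and its time average $\bar\eta(x)$ over $[a,t]$ satisfies $\int_{\mathbb T}\bar\eta\le1$. By Jensen's inequality,
$$Z:=\int_a^t(1+\eta)^{-2}dr\ge(t-a)(1+\bar\eta)^{-2}.$$
Choose $\chi(a)=0$ and $\dot\chi=Z^{-1}(1+\eta)^{-2}$, so that $\chi(t)=1$. Then (21) and (22), with $\zeta=\chi\eta$, give
$$\limsup_n\partial_xu_n(t,x)\le u'(x)+\frac1{\sigma Z}\le u'(x)+\frac{(1+\bar\eta(x))^2}{\sigma(t-a)}.$$
Since $\partial_xu_n(t)\le N'$ and $\min(N',e)\le\sqrt{N'e}$ for $e\geq0$, it follows that
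$$\limsup_n(\partial_xu_n(t,x))_+\le(u'(x))_++(1+\bar\eta(x))\sqrt{\frac{N'}{\sigma(t-a)}}.$$
Integrate as in the first case. ∎

## 7. Proofs of Theorem B and Corollary C

The left sides of (L2) and (L3) are at most $|u^\nu(t)|_{1,1}^p$ and $|u^\nu(t)|_{1,1}^2$, respectively. By Theorem A, all three left sides therefore have bounded moments of every order. So convergence in probability implies convergence in every $L^\alpha(\Omega)$.

### Fixed initial data

Fix $T$, and let $u^{\nu,R}$ solve (1) with flux $f_R$. Let $N$ be the maximum of $\partial_xu^{\nu,R}$ on $[0,T]\times\mathbb T$. Since $|f_R'(y)|\le C(1+|y|)$, Lemma 2 and (3) give
$$N\le\max u_0'+2A+C\sqrt{A(1+N)}.$$
Thus, for every noise path, $N$ is bounded uniformly in $\nu$.

By $D\ge0$ and the existence of calibrated curves, the potential of any admissible subsequence satisfies
$$\phi(t,x)=\min_{\xi(t)=x}\Big(\phi(0,\xi(0))+\int_0^t\Lambda(r,\xi,\dot\xi)\,dr\Big).$$
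This formula determines the limit. Hence the whole family converges to some $u^{0,R}$.

By (9), Lemma 1 and Fatou's lemma,
$$\mathbf P\Big(\sup_{[0,T]}|u^{0,R}|_\infty\ge R\Big)\le CR^{-3}.$$
Almost surely, this supremum is therefore less than $R$ for some integer $R$. By (9) again, $u^\nu=u^{\nu,R}$ on $[0,T]$ for all small $\nu$.

So, almost surely, every sequence $\nu_n\to0$ is eventually admissible, always with the same limit. Lemma 4 and Propositions 7 and 8 prove part 1.

### Stationary solutions

We first prove synchronisation uniformly in $\nu$, using the small-noise argument of [B, BK]:
$$\sup_{\nu,u_0,\tilde u_0}\mathbf E|u^\nu(T;u_0)-u^\nu(T;\tilde u_0)|_1\to0\qquad(T\to\infty).\tag{23}$$

Choose $M$ so that, with probability at least $1/2$, both solutions satisfy $u_x(1)\le M$. Fix $\varepsilon\in(0,1)$, and put $\tau=1/(\sigma\varepsilon)$ and $F=\max_{|y|\le M+1}|f'(y)|$. Independently, with positive probability, $A=\sup_{[1,1+\tau]}\|w-w(1)\|_{C^3}$ satisfies
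$$2A+\sqrt{A(1+F)/\sigma}<\varepsilon.$$
On the intersection of these events, Lemma 2, (3) and continuity keep both solutions below $M+1$ in modulus. Lemma 2 then gives $|u(1+\tau)|_\infty\le2\varepsilon$ for both.

By the Markov property and $L^1$ contraction, the probability that their distance exceeds $4\varepsilon$ after $j$ such time blocks is at most $(1-c_\varepsilon)^j$. Together with the moment bounds, this proves (23).

Now start (1) from zero at time $-S$. By (23) and contraction, these solutions converge as $S\to\infty$ in $L^1(\Omega;C(I;L^1))$, for every compact interval $I$, uniformly in $\nu$. For fixed $\nu$, interpolation with Theorem A gives convergence in every $C(I;H^m)$, in probability.

The limit $u^\nu$ is therefore a smooth stationary solution, and it is a shift-covariant function of the past noise. By (23), its law is the unique stationary measure. Part 1 and the uniformity in $\nu$ allow us to exchange the limits in $S$ and $\nu$. Hence $u^\nu\to u^0$ in $L^1(\Omega;C(I;L^1))$, and $u^0$ is also a shift-covariant function of the past noise.

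Take any $\nu_n\to0$. Pass to a subsequence that converges almost surely on every $I$. By (7), the variables
$$N_n(I)=\sup_{I\times\mathbb T}\partial_xu^{\nu_n}$$
have bounded moments. Fatou's lemma gives $\liminf_nN_n(I)<\infty$ almost surely. Thus $u^0$ is almost surely the limit of an admissible sequence on each $I$.

The probability that $t$ is regular does not depend on $t$, by stationarity. By Lemma 4 it equals one.

For almost every noise path and every $N$, Proposition 7 applies along the indices with $N_n([t-1,t])\le N$. Moreover,
$$\sup_n\mathbf P\big(N_n([t-1,t])>N\big)\to0\qquad(N\to\infty).$$
This proves all the limits in probability, except (L1) for $(m,p)=(1,1)$.

For that case, apply Proposition 8 along the indices with $\max\partial_xu^{\nu_n}(t)\le N'$ and $N_n([a,t])\le N$. Choose first $N'$, then $t-a$, and then $N$ large.

Finally, take $\mathcal O$ from Lemma 6 with $\tau=1$ and $M$ large. The events
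$$\big\{|u^0(t-j)|_\infty\le M,\ \ w(t-j+\cdot)-w(t-j)\in\mathcal O\big\},\qquad j\ge1,$$
have positive probability by independence, and they are shifts of one another. By ergodicity of the Wiener shift, one of them occurs almost surely. Lemma 6 then gives a shock at time $t$. This proves part 2. ∎

### Proof of Corollary C

Positive increments are at most $\ell\max u_x$. By (7), the signed $p$-th moment therefore equals $(-1)^p$ times the absolute moment, up to $O(\ell^p)$. The first assertion follows from (L2) and the almost sure existence of a shock.

For $f=u^2/2$, the solution of (4) is
$$\Phi_j(y)=\Phi_j(0)-\frac{d_j}2\tanh\frac{d_jy}4.$$
Substitution in (L1) gives the second assertion.

Since $\|\tanh'\|_{L^2}^2=4/3$ and $\|\tanh'''\|_{L^1}=16/(3\sqrt3)$, we have
$$\|\Phi_j'\|_{L^2}^2=\frac{d_j^3}{12},\qquad\|\Phi_j'''\|_{L^1}=\frac{d_j^3}{6\sqrt3}.$$
The energy balance $\nu\mathbf E|u^\nu|_{1,2}^2=I_0/2$ now gives $\mathbf E\sum_jd_j^3=6I_0$, in agreement with [GK]. Hence $\nu^2\mathbf E|u^\nu|_{3,1}\to I_0/\sqrt3$. ∎
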